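# HyperLogLogLog: The Space Bound From One Inequality

Claude

*Autonomous unpublished manuscript*

## Abstract

We give a short, self-contained proof of the main theorem of Karppa and Pagh on the HyperLogLogLog sketch. The theorem concerns a HyperLogLog sketch with $m$ registers that has seen $n>4m\log m$ distinct elements. It says that, with probability at least $1-\exp(-m/(6\log m))$, all but $m/\log m$ registers fit into $\lceil\log(2+\log\log m)\rceil+1$ bits each. We recover this statement with the same constants, for every $m\ge2$, by taking the expectation of one deterministic inequality and applying Markov's inequality. The proof needs no formula for the distribution of a register, no negative dependence, no Poissonization, and no cited concentration bound.

## 1 Introduction

Databases and network monitors often need to know how many different items a stream contains, without having room to remember the items. The usual tool is the HyperLogLog sketch [3], which estimates this number $n$ from $m$ small integers called registers. Stored in the obvious way, a register takes $O(\log\log n)$ bits.

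Most registers, however, are close to $\log(n/m)$. The HyperLogLogLog sketch of Karppa and Pagh [9] exploits this by storing short offsets from a common base and listing the exceptional registers separately. Its size of $m\log\log\log m+O(m+\log\log n)$ bits rests on their main theorem [9, Theorem 3.5], which bounds the number of exceptions. The difficulty in proving it is that the registers are dependent, and that a register can be an exception by being either too small or too large.

**Our contribution.** We prove the theorem by working with the stream elements, which are independent. If $X$ is the number of exceptions, we bound $2^X$ by a sum of products that have one factor per element. The expectation of this sum is bounded in one line, and Markov's inequality gives the result. Both kinds of exception are handled together.

The proof in [9] has four steps:

1. It imports the distribution of a register from [12].
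2. It derives two tail estimates, treating the register as a continuous variable.
3. It asserts that the indicators of the exceptions are negatively dependent.
4. It cites a Chernoff bound for dependent variables.

Our proof uses none of these. It also avoids work that the last two steps leave undone. Negative dependence is defined in [9] by pairwise correlations, which do not imply a Chernoff bound.¹ The stronger property of negative association does imply one, and it is preserved by monotone maps [1]. But the indicator of falling outside an interval is not monotone, so that route needs a further argument.

We also derive the total size of the sketch, with failure probability $\exp(-\Omega(m/\log m))$, assuming only $n>4m\log m$. At this point the argument of [9] invokes a result that assumes $n>2m^2/\beta$ and fails with probability $\beta$. We do not revisit the separate claims of [9] about update times and succinct dictionaries.

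**Related work.** HyperLogLog [3] descends from probabilistic counting [4] and LogLog [2]. Offsets from a common base were used before [9] by Kane, Nelson, and Woodruff [7] and in HLL-Tailcut [12]. Variable-length codes can do better than fixed-width offsets: Karppa's Huffman-Bucket Sketch [8] takes $O(m+\log n)$ bits. Its analysis is carried out in the Poisson model, where the registers are independent, whereas the theorem considered here is an explicit bound for fixed $n$.

The closest analysis that we know of is by Gerin [5], who proves deviation inequalities for the HyperLogLog estimator at fixed $n$. One of his steps writes the probability that several registers are all small as an $n$th power, and deduces a bound on an exponential moment. The same computation is classical for empty bins, and it underlies our treatment of small registers.

Applying Markov's inequality to an exponential moment is the method of Bernstein and Chernoff. Controlling a tail through sums over subsets is also well known; see Panconesi and Srinivasan [10], Schmidt, Siegel, and Srinivasan [11], and Impagliazzo and Kabanets [6]. What we add is inequality (2) below. It charges large registers to elements and puts them in the same product as the small registers, so the dependence between the two never has to be studied.

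**Organization.** Section 2 fixes notation. Section 3 describes the model, proves the theorem, and adds up the size of the sketch.

¹ Take $d$ fair bits and, for each nonempty subset of them, the indicator that its parity is even. These $2^d-1$ indicators are pairwise independent with mean $1/2$, yet they all equal one with probability $2^{-d}$.

## 2 Preliminaries

Throughout, $\log$ is the binary logarithm, $[m]=\{1,\dots,m\}$, and $[\![\varphi]\!]$ is the indicator of the statement $\varphi$.

A *rank* is a random positive integer $r$ with $\Pr[r=t]=2^{-t}$. For real numbers $a\ge0$ and $b>0$, it satisfies

$$
\Pr[r>a]=2^{-\lfloor a\rfloor}\ge 2^{-a},
\qquad
\Pr[r\ge b]=2^{1-\lceil b\rceil}\le 2^{1-b}.
\tag{1}
$$

For $\Delta\ge1$, an open interval of length $2\Delta$ contains at most $\lceil2\Delta\rceil\le2^{\lceil\log\Delta\rceil+1}$ integers. Once the interval is fixed, an integer in it can therefore be stored as an *offset* of $\lceil\log\Delta\rceil+1$ bits.

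## 3 The HyperLogLogLog Bound

### 3.1 Problem statement

Fix a stream with $n$ distinct elements and a number of registers $m\ge2$. The *base value* is $B=\log\frac nm$. We want to bound the number of registers that lie outside a short interval around $B$, since these are the ones that cannot be stored as short offsets.

### 3.2 HyperLogLog recap

Hashing assigns to the $i$th distinct element a uniform index $j_i\in[m]$ and a rank $r_i$. As in [9], the hash functions are fully random, so these $2n$ variables are independent. At the end of the stream, register $j$ holds

$$
M[j]=\max\{r_i : j_i=j\},
$$

where the maximum of the empty set is zero.

Finite hash values cause no difficulty. If ranks are capped at a word size $w\ge\log n$, then the bounds in (1) remain valid for $a<w$, and we only use them with $a<B$.

### 3.3 Counting argument

We begin with an interval wide enough to hold every register. This is [9, Theorem 3.4] under a weaker hypothesis on $n$, and as there, the proof is a union bound. We need it only to store the exceptions in Section 3.4. The main theorem does not depend on it.

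**Theorem 1.** *Let $0<\beta<1$, $n\ge m$, and $\Delta=\log\frac{2m}{\beta}$. With probability at least $1-\beta$, every register lies in $(B+1-\Delta,\,B+1+\Delta)$, and so can be stored as an offset of $\lceil\log\log\frac{2m}{\beta}\rceil+1$ bits.*

*Proof.* Call the interval $(a,b)$. By (1), each rank reaches $b$ with probability at most $\beta/(2n)$, so some register reaches $b$ with probability at most $\beta/2$.

If $a<0$, all registers exceed $a$. Otherwise, each element lifts a given register above $a$ with probability at least $2^{-a}/m=m/(\beta n)$. That register thus ends at or below $a$ with probability at most $e^{-m/\beta}\le\beta/(2m)$. Summing over the registers gives the other $\beta/2$. ∎

We now turn to the main theorem. It costs nothing to replace $\log m$ by a free parameter $k$.

**Theorem 2.** *Let $k\ge1$ be real, $n\ge4km$, and $\Delta=2+\log k$. The number $X$ of registers outside $(B-\Delta,\,B+\Delta)$ satisfies*

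$$
\Pr\left[X\ge\frac mk\right]\le\exp\left(-\frac{m}{6k}\right).
$$

*In particular, taking $k=\log m$: if $n\ge4m\log m$, then with probability at least $1-\exp(-m/(6\log m))$, all but at most $m/\log m$ registers can be stored as offsets from $B$ of $\lceil\log(2+\log\log m)\rceil+1$ bits each.*

*Proof.* Call the interval $(a,b)$. Then $2^{-a}=4km/n$ and $2^{1-b}=m/(2kn)$, and the hypothesis on $n$ gives $a\ge0$.

Let $L=\{j: M[j]\le a\}$, and let $H$ be the number of *elements* of rank at least $b$. Every register of value at least $b$ has received such an element, so $X\le|L|+H$. It follows that

$$
2^X\;\le\;\sum_{J\subseteq[m]}\;\prod_{i=1}^n\Big(1+[\![\,r_i\ge b\,]\!]-[\![\,j_i\in J\text{ and }r_i>a\,]\!]\Big).
\tag{2}
$$

Indeed, no factor is negative. For each of the $2^{|L|}$ sets $J\subseteq L$, the subtracted indicator vanishes for all $i$, so the product equals $2^H$.

For fixed $J$, the $n$ factors are independent. By (1), each has mean at most $1+\frac{m}{2kn}-\frac{4k|J|}{n}$. Using $1+x\le e^x$ and the binomial theorem, we get

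$$
E\big[2^X\big]\;\le\;\sum_{J\subseteq[m]}e^{m/(2k)-4k|J|}\;=\;e^{m/(2k)}\big(1+e^{-4k}\big)^m\;\le\;e^{0.52\,m/k},
$$

where the last step uses $e^{4k}\ge e^4k>50k$. Since $\ln2-0.52>1/6$, Markov's inequality gives

$$
\Pr[X\ge m/k]\;\le\;2^{-m/k}\,E\big[2^X\big]\;\le\;e^{-m/(6k)}.\qquad\blacksquare
$$

The case $k=\log m$ is [9, Theorem 3.5], with the same interval as in its original proof. For $m\ge4$, the case $k=\log\log m$ is the probabilistic assertion of [9, Corollary 3.6].

### 3.4 Size of the sketch

It remains to count the bits in the dense and sparse representation of Karppa and Pagh.

**Corollary 3.** *Let $m\ge4$ and $n\ge4m\log m$. With probability at least $1-\exp(-m/(6\log m))-2^{-m}$, the registers can be stored without loss, as an array of fixed-width offsets and a list of exceptions, in*

$$
m\log\log\log m+O(m+\log\log n)
$$

*bits.*

*Proof.* With the stated probability, the conclusions of Theorem 2 for $k=\log m$ and of Theorem 1 for $\beta=2^{-m}$ both hold.

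The array has $m$ entries of $\lceil\log(2+\log\log m)\rceil+1=\log\log\log m+O(1)$ bits. By Theorem 2, it represents all but at most $m/\log m$ registers.

For each remaining register, we list its index and its offset in the interval of Theorem 1. Such a pair takes

$$
\lceil\log m\rceil+\lceil\log(m+1+\log m)\rceil+1=O(\log m)
$$

bits, so the list takes $O(m)$ bits.

Finally, $\lfloor B\rfloor$ takes $O(\log\log n)$ bits. Another $O(\log m)$ bits record the length of the list and the least integer of each interval relative to $\lfloor B\rfloor$. ∎

The base $B$ depends on the unknown $n$, but the bound on the number of exceptions does not require knowing it. For a given offset width, the compression routine of [9] chooses the base that leaves the fewest exceptions. With the width in Theorem 2, it therefore leaves at most $X$ of them.
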